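\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Counting Blocks in RAC Drawings with Two Bends per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of T\'oth's theorem that a graph on $n\geq 3$ vertices has at most $20n-24$ edges if it can be drawn in the plane with at most two bends per edge and right angles at all crossings. The proof compares a lower and an upper bound on the number of classes into which the crossings group the edge segments. It needs nothing beyond Euler's formula, and it yields the stronger bound $14n-19$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \textbf{RAC$_k$ drawing} of a simple graph maps the vertices to distinct points in the plane and the edges to simple polygonal arcs with at most $k$ bends each, so that all crossings are at right angles. As usual, no edge passes through a vertex, and two edges meet only at a common endpoint or at a crossing, which is not a bend of either edge. A graph with such a drawing is a \textbf{RAC$_k$ graph}. The notion is due to Didimo, Eades, and Liotta~\cite{DEL11}, who showed that three bends suffice for every graph, whereas RAC$_0$ graphs on $n\geq 4$ vertices have at most $4n-10$ edges. For one bend, the maximum number of edges is $5.5n-O(1)$~\cite{ABFK20}.

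For two bends, the maximum is not known. Arikushi et al.~\cite{AFKMT12} gave the first linear upper bound, $74.2n$, and T\'oth~\cite{Toth24} lowered it to $20n-24$ for $n\geq 3$. The densest known examples, first found by Angelini et al.~\cite{ABKKPU23}, have $10n-O(1)$ edges. This note gives a simpler proof of T\'oth's theorem, which also improves the bound.

\begin{theorem}\label{thm:main}
A RAC$_2$ graph on $n\geq 3$ vertices has at most $14n-19$ edges. In particular, it has at most $20n-24$ edges.
\end{theorem}

The crossings group the edge segments of a drawing into \emph{blocks}. We show that a drawing with $m$ edges has at least $2m-5n+1$ blocks and at most $m+9n-18$ blocks, and the theorem follows.

T\'oth's proof also starts from blocks, which were introduced in~\cite{AFKMT12}. It pairs up the end segments of each block by edge-disjoint paths, and bounds the size of the resulting plane multigraph by means of a lemma on angle sums, proved by case analysis and induction on cut vertices. It then splits the unrepresented edges into two 1-gap planar graphs, and invokes the density theorem of Bae et al.~\cite{Bae18}. The pairing, the angle sums, and the theorem on gap planar graphs are all avoided here.

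Two of T\'oth's ideas remain. One is to combine Euler's formula with a bound of $4n$ on a number of faces; we obtain such a bound from a monotonicity argument and apply it to the blocks themselves. The other is to sort segments by the signs of their slopes. We adjust this two-coloring by switching along a spanning forest, a standard device for signed graphs~\cite{Zas82}.

\paragraph{Related Results and Open Problems.}
Short proofs of better bounds are known for two restricted types of RAC$_2$ drawings. If all crossing segments are axis-parallel, there are at most $10n-12$ edges~\cite{ABKKPU23}: at most $4n$ edges leave a vertex through one of its four axis-parallel \emph{ports}, and the others form two planar graphs. Ports and two planar graphs reappear in our proof. Kaufmann et al.~\cite{KKKRSU24} derived the bound $10n-19$ from their Density Formula for connected graphs with \emph{non-homotopic} drawings, in which every region bounded by two edge arcs contains a vertex or a crossing. Neither result covers arbitrary drawings, and Theorem~\ref{thm:main} assumes neither restriction. The conjecture of Angelini et al.~\cite{ABKKPU23} that $10n-O(1)$ is the right answer in general is left open.

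\section{Plane Graphs with Few Faces}
\label{sec:faces}

Right angles limit the number of faces of a plane graph in the following way.

\begin{lemma}\label{lem:faces}
Let $H$ be a plane straight-line graph without horizontal or vertical edges, and let $V$ be a set of $n$ of its nodes. Suppose that $H-V$ is a forest, and that any two edges that meet at a node outside $V$ are parallel or orthogonal. Then $H$ has at most $4n$ bounded faces.
\end{lemma}

\begin{proof}
From each $v\in V$, draw four very short open segments in the four axis-parallel directions, and call them \textbf{ports}. Each of the $4n$ ports lies in a single face of $H$, so it suffices to show that every bounded face contains a port.

Suppose that a bounded face $P$ contains none. The boundary of $P$ contains a cycle, and every cycle of $H$ meets $V$. Hence $P$ has a closed boundary walk that visits $V$; traverse it with $P$ on the right. For an edge $e$, let $\theta(e)\in(0,\pi/2)$ be its direction angle modulo $\pi/2$. Consider a step of the walk from an edge $e$ to the next edge $e'$ at a node $p$.

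If $p\notin V$, then $\theta(e)=\theta(e')$ by assumption. If $p\in V$, then near $p$ the face $P$ contains the wedge swept by turning counterclockwise from $e$ to $e'$ (a full turn if $e=e'$). This wedge contains no port, so it lies in one of the four quadrants at $p$, and therefore $\theta(e)<\theta(e')$. Thus $\theta$ never decreases along a closed walk and increases at least once, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix a RAC$_2$ drawing of a graph $G=(V,E)$ with $n\geq 3$ vertices and $m$ edges. Rotate it so that no segment is horizontal or vertical. On each edge with fewer than two bends, declare suitable points other than crossings to be bends (of angle $\pi$), so that every edge has exactly two bends and three segments. The $2m$ segments incident to $V$ are the \textbf{end segments}.

A \textbf{block} is a connected component of the graph on the $3m$ segments in which two segments are adjacent if they cross. In particular, an uncrossed segment is a block by itself. Let $b$ be the number of blocks.

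\subsection{A Lower Bound on the Number of Blocks}

\begin{lemma}\label{lem:lower}
We have $b\geq 2m-5n+1$.
\end{lemma}

\begin{proof}
Cut the drawing open at every bend, by shortening the two segments there so slightly that no crossing is lost. The result is a plane straight-line graph $H$ whose nodes are the vertices in $V$, the crossings, and the new segment endpoints. Exactly $2m$ edges of $H$ are incident to $V$, one on each end segment. Every segment contributes a path (possibly a single node) to $H-V$, and two such paths meet if and only if their segments cross. So $H-V$ has exactly $b$ components.

Delete edges of $H-V$ until each of these components is a tree. If $N$ nodes lie outside $V$, then $H$ now has $n+N$ nodes and $2m+N-b$ edges. By Euler's formula, the number of its bounded faces is at least
\[
(2m+N-b)-(n+N)+1=2m-b-n+1.
\]
Outside $V$, edges of $H$ meet only at crossings, where they are parallel or orthogonal. Lemma~\ref{lem:faces} therefore gives $2m-b-n+1\leq 4n$.
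\end{proof}

\subsection{An Upper Bound on the Number of Blocks}

\begin{lemma}\label{lem:upper}
We have $b\leq m+9n-18$.
\end{lemma}

\begin{proof}
We maintain a partition of the segments into \textbf{groups}, and a red--blue coloring of the segments, such that
\begin{equation}\label{eq:inv}
\text{any two crossing segments lie in the same group and have different colors.}\tag{$*$}
\end{equation}
At the start, the groups are the $b$ blocks, and a segment is red if its slope is positive and blue otherwise. Then \eqref{eq:inv} holds, since orthogonal segments have slopes of opposite signs.

Go through the bends in any order. If the two segments at the current bend lie in the same group, do nothing. Otherwise, call the bend \textbf{merging}: give the two segments the same color by exchanging red and blue throughout one of their groups, if necessary, and then merge the two groups. This preserves \eqref{eq:inv}. As colors are only exchanged in entire groups, the two segments at a merging bend agree in color from then on. Let $c$ be the final number of groups, so that exactly $b-c$ bends are merging.

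In the end, an edge with two merging bends is entirely red or entirely blue. By \eqref{eq:inv}, such edges form two plane subgraphs of $G$, so there are at most $2(3n-6)$ of them. Every other edge has at most one merging bend. Hence
\[
b-c\leq m+2(3n-6).
\]
Moreover, the three segments of every edge end up in the same group. Pick one edge from each group. By \eqref{eq:inv}, no two of these edges cross, so $c\leq 3n-6$. Adding the two inequalities proves the lemma.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
2m-5n+1\leq b\leq m+9n-18.
\]
Hence $m\leq 14n-19$, which is less than $20n-24$.
\hfill\qed

\end{document}
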